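\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\one{{\bf 1}}
\def\cG{{\cal G}}
\def\lp{\left(}
\def\rp{\right)}
\def\al{\alpha}

\begin{document}

\title{On Pitman's transformation and the first hit of the Brownian maximum on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a standard Brownian motion, $S$ its running maximum, and $T_m$ the first time $S$ falls below the line $t\mapsto t/m$. We give a short derivation of the joint density of $T_m$ and $B_{T_m}$, a formula which Randon-Furling, Salminen and Vallois proved by verifying an integral equation. The derivation uses the three-dimensional Bessel process $2S-B$ and its time inversion. It needs no excursion theory and no advance knowledge of the answer.
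\end{abstract}

\section{Introduction}
\label{intro}

In a foraging model of P.~Krapivsky, described in \cite{rsv}, an animal moves along the real line as a standard Brownian motion $(B_t)_{t\geq 0}$. Food is spread with unit density over the positive half-line, is collected at the first visit, and is used up at unit rate. The reserve at time $t$ is therefore $S_t-t$, where $S$ is the running maximum of $B$. The animal starves at the first time $T$ when the reserve becomes negative, and one asks when and where this happens.

The law of $T$ follows from Doney's work \cite{doney91} on spectrally one-sided L\'evy processes. The joint density of $T$ and $B_T$ is the main theorem of Randon-Furling, Salminen and Vallois \cite[Theorem 2.7]{rsv}. They use the master formula of excursion theory to obtain an integral equation for the density, and show by a contraction estimate that the equation has at most one integrable solution. A candidate, found heuristically, is then checked by integrations which are not displayed. They also outline approaches that would produce the formula rather than verify it, but leave these incomplete.

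Two older papers, Doney \cite{doney93} and Imhof \cite{imhof99}, should also be mentioned. As we recall it, \cite{doney93} studies the time $T$ for Brownian motion with drift and already contains a joint density involving $T$ and $T-B_T$. We have not been able to consult either text, so our comparison of proofs is with \cite{rsv}. No novelty is claimed for the formula itself.

The contribution of this note is a direct proof. By Pitman's classical theorem \cite{pitman75}, $R=2S-B$ is a three-dimensional Bessel process. Let $\sigma$ be the first time that $R$, rather than $S$, falls below the diagonal. The main observation is that
\begin{center}
\emph{given the path of $R$ up to $\sigma$, the time $T$ is uniform on $(0,\sigma)$.}
\end{center}
This reduces the problem to the probability that $R$ stays above the diagonal up to a fixed time, which is read off by time inversion. The density then appears without any integral having to be evaluated. Time inversion is a standard tool for linear boundaries; see, e.g., Salminen and Yor \cite{salminenyor}.

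The proof is in Section \ref{standard}, and Section \ref{drift} records the consequence for Brownian motion with drift. Pitman's theorem is textbook material, but to show that no work is concealed in it we include its short proof from the reflection principle in Section \ref{pitman}. No result of \cite{rsv} is used.

\section{The law of $(T,B_T)$ for standard Brownian motion}
\label{standard}

Under $\P_0$, with expectation $\E_0$, let $B$ be a standard Brownian motion started at $0$. For $m>0$ put
$$
S_t:=\max_{0\leq u\leq t}B_u,\qquad T_m:=\inf\{t\,;\,mS_t<t\},\qquad T:=T_1 .
$$
Since $S$ is continuous, $S_{T_m}=T_m/m$ whenever $T_m<\infty$.

\begin{remark}
\label{scaling}
The time $T_1$ of the Brownian motion $(B_{m^2t}/m)_{t\geq0}$ equals $T_m/m^2$. Hence, as noted in \cite{rsv}, $(T_m,B_{T_m})$ has the law of $(m^2T,mB_T)$, and it suffices to give the proofs for $m=1$.
\end{remark}

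\begin{theorem}
\label{main}
Almost surely $0<T_m<\infty$, and $(T_m,B_{T_m})$ has the density
\begin{equation}
\label{density}
\psi_m(t,x)=\frac{(\frac tm-x)^+}{mt}\sqrt{\frac2{\pi t}}\,
\exp\lp-\frac{(\frac{2t}m-x)^2}{2t}\rp,\qquad t>0,\ x\in\mathbb R.
\end{equation}
For $-\frac12\leq m\al<4$,
\begin{equation}
\label{laplace}
\E_0\lp\e^{-\al B_{T_m}}\rp=\frac2{1-m\al+\sqrt{1+2m\al}} .
\end{equation}
In particular, all moments of $B_{T_m}$ are finite.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.7]{rsv} the numerator in \eqref{laplace} is printed as $1$. Setting $\al=0$ shows that this is a misprint, and \cite[Theorem 3.1]{rsv} has the correct value $2$.
\end{remark}

The proof also identifies two marginal laws.

\begin{corollary}
\label{marginals}
The variable $S_{T_m}-B_{T_m}$ is exponential with mean $m/2$. The time $T_m$ has the law of $m^2UN^2$, where $U$ is uniform on $(0,1)$ and $N$ is an independent standard normal variable.
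\end{corollary}

We prepare the proof by introducing
$$
R_t:=2S_t-B_t,\qquad \sigma:=\inf\{t>0\,;\,R_t<t\}.
$$
By Pitman's theorem (Theorem \ref{2M-X} below), $R$ is a three-dimensional Bessel process started at $0$. That is, it has the law of the modulus of a Brownian motion in $\mathbb R^3$. We need three standard properties of this process; see \cite[Chapter VI, \S3]{revuzyor} for the first two.

\begin{description}
\item{(i)} $R$ is a continuous strong Markov process, is positive for $t>0$, and tends to infinity. The density of $R_t$ is
$$
q_t(r)=\sqrt{\frac2{\pi t^3}}\;r^2\,\e^{-r^2/2t},\qquad r>0.
$$
\item{(ii)} For the process started at $r>0$, $1/R$ is a local martingale, because $1/|z|$ is harmonic on $\mathbb R^3\setminus\{0\}$. By optional stopping, a level $a\in(0,r)$ is hit with probability $a/r$. Thus the overall infimum is uniform on $(0,r)$.
\item{(iii)} The process $\widehat R_s:=sR_{1/s}$, $\widehat R_0:=0$, has the same law as $R$. This is time inversion of Brownian motion in $\mathbb R^3$.
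\end{description}

Let $(\cG_t)$ be the usual augmentation of the filtration generated by $R$. It is essential to use this filtration and not the larger one generated by $B$. The time $\sigma$ is a $(\cG_t)$-stopping time, whereas $T$ will be read from the path of $R$ after $\sigma$.

\medskip
\noindent
{\it Proof of Theorem \ref{main}.} There are three steps. The first concerns only the paths.

\begin{lemma}
\label{pathwise}
Almost surely $0<\sigma<\infty$, $R_\sigma=\sigma$, and $T=\inf_{u\geq\sigma}R_u$.
\end{lemma}

\begin{proof}
By (i) and (iii), $R_t/t=\widehat R_{1/t}$ tends to $\infty$ as $t\to0$ and to $0$ as $t\to\infty$. With continuity, this gives the first two claims.

For $t\geq 0$ let $d_t:=\inf\{u\geq t\,;\,B_u=S_t\}$, which is finite because $B$ is unbounded above. For $u\geq t$ we have $R_u\geq S_u\geq S_t$, with equality throughout at $u=d_t$. Hence $S_t=\inf_{u\geq t}R_u$ for all $t$, and it remains to show that $T=S_\sigma$.

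Since $S\leq R$, we have $T\leq\sigma$, and so $T=S_T\leq S_\sigma$. Conversely, suppose that $S_t<t$. Then $R_{d_t}=S_t<t\leq d_t$, so that $\sigma\leq d_t$ and $S_\sigma\leq S_{d_t}=S_t<t$. Taking the infimum over all such $t$ gives $S_\sigma\leq T$.
\end{proof}

\begin{lemma}
\label{line}
For $t>0$,
$$
\P_0\lp\sigma\geq t\,|\,R_t\rp=\lp1-\frac t{R_t}\rp^+ .
$$
\end{lemma}

\begin{proof}
We have
$$
\{\sigma\geq t\}=\{R_u\geq u\ \hbox{ for all } 0<u\leq t\}=\Big\{\inf_{s\geq1/t}\widehat R_s\geq1\Big\}.
$$
Given $\widehat R_{1/t}=R_t/t$, the last infimum is uniform on $(0,R_t/t)$, by (iii), the Markov property of $\widehat R$, and (ii).
\end{proof}

\begin{proposition}
\label{key}
For every Borel function $h\geq0$,
$$
\E_0\lp h(T,R_T)\rp=\int_0^\infty\E_0\lp h(t,R_t)\,\frac{(R_t-t)^+}{R_t^2}\rp dt .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{pathwise}, the strong Markov property at $\sigma$, and (ii), the conditional law of $T$ given $\cG_\sigma$ is uniform on $(0,R_\sigma)=(0,\sigma)$. The path $(R_t)_{t\leq\sigma}$ is $\cG_\sigma$-measurable. Therefore
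\begin{align}
\E_0\lp h(T,R_T)\rp&=\E_0\lp\frac1{R_\sigma}\int_0^\sigma h(t,R_t)\,dt\rp\nonumber\\
&=\int_0^\infty\E_0\lp h(t,R_t)\,\frac{\one_{\{\sigma\geq t\}}}{R_\sigma}\rp dt .
\label{uniform}
\end{align}
Fix $t>0$. The event $\{\sigma\geq t\}$ is in $\cG_t$, and on it $R_u\geq u\geq t$ for $t\leq u\leq\sigma$. Thus the local martingale $\big(\one_{\{\sigma\geq t\}}/R_{u\wedge\sigma}\big)_{u\geq t}$ is bounded by $1/t$, and
$$
\E_0\lp\frac{\one_{\{\sigma\geq t\}}}{R_\sigma}\,\Big|\,\cG_t\rp=\frac{\one_{\{\sigma\geq t\}}}{R_t}.
$$
We may therefore replace $R_\sigma$ by $R_t$ in \eqref{uniform}. Conditioning on $R_t$ and applying Lemma \ref{line} gives the claim.
\end{proof}

By Proposition \ref{key} and (i), the density of $(T,R_T)$ is
\begin{equation}
\label{TR}
\frac{(r-t)^+}{r^2}\,q_t(r)=(r-t)^+\sqrt{\frac2{\pi t^3}}\;\e^{-r^2/2t},\qquad t,r>0.
\end{equation}
Since $R_T=2T-B_T$, putting $r=2t-x$ gives \eqref{density} for $m=1$. For general $m$, Remark \ref{scaling} gives the density $m^{-3}\psi_1(t/m^2,x/m)=\psi_m(t,x)$.

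For the Laplace transform let $Y:=T-B_T=R_T-T$. By \eqref{TR}, $(T,Y)$ has the density
$$
2\,\e^{-y}\,\e^{-t/2}\cdot\frac y{\sqrt{2\pi t^3}}\,\e^{-y^2/2t},\qquad t,y>0 .
$$
The factor after the dot is the density of the Brownian hitting time of $y$, whose Laplace transform at $\lambda\geq0$ is $\e^{-y\sqrt{2\lambda}}$. Hence, for $\al\geq-\frac12$,
\begin{equation}
\label{mixed}
\E_0\lp\e^{-\al T};\,Y\in dy\rp=2\,\e^{-(1+\sqrt{1+2\al})\,y}\,dy,\qquad y>0 .
\end{equation}
Multiply by $\e^{\al y}$ and integrate over $y$. This yields \eqref{laplace} for $m=1$, provided that $1-\al+\sqrt{1+2\al}>0$. With $w=\sqrt{1+2\al}$ this quantity equals $(3-w)(1+w)/2$, so it is positive exactly when $\al<4$. Scaling gives the general case. The transform is finite in a neighbourhood of $0$, so all moments of $B_{T_m}$ are finite. Theorem \ref{main} is proved. \hfill$\square$

\medskip
\noindent
{\it Proof of Corollary \ref{marginals}.} The first claim is \eqref{mixed} with $\al=0$. For the second, we have seen that $T/\sigma$ is uniform on $(0,1)$ and independent of $\sigma$. By Lemma \ref{line} and an integration by parts,
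$$
\P_0(\sigma\geq t)=\sqrt{\frac2{\pi t}}\int_t^\infty(r-t)\,\frac rt\,\e^{-r^2/2t}\,dr
=\sqrt{\frac2{\pi t}}\int_t^\infty\e^{-r^2/2t}\,dr .
$$
This is the probability that $\sqrt t\,|N|\geq t$, so $\sigma$ has the law of $N^2$. \hfill$\square$

\section{The law of $(T,B_T)$ for Brownian motion with drift}
\label{drift}

Under $\P_0^{(\mu)}$ let $B$ be a Brownian motion with drift $\mu$ started at $0$. The drift is introduced by Girsanov's theorem, exactly as in \cite[Theorem 3.1]{rsv}.

\begin{corollary}
For $0<t<\infty$ and $x\in\mathbb R$,
$$
\P_0^{(\mu)}\lp T_m\in dt,\,B_{T_m}\in dx\rp=\e^{\mu x-\mu^2t/2}\,\psi_m(t,x)\,dt\,dx .
$$
\end{corollary}

\begin{proof}
In the right-continuous filtration $({\cal F}_t)$ of $B$, the time $\tau:=T_m\wedge n$ is a bounded stopping time. On ${\cal F}_\tau$ the measure $\P_0^{(\mu)}$ has the density $\exp(\mu B_\tau-\mu^2\tau/2)$ with respect to $\P_0$. Theorem \ref{main} now gives the formula for $t<n$, and $n$ is arbitrary.
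\end{proof}

\section{Pitman's path transformation}
\label{pitman}

The following theorem is due to Pitman \cite{pitman75}; see also \cite[Chapter VI, Theorem 3.5]{revuzyor}. The method of proof is not new either. The idea of propagating the conditional uniformity of $S_t$ is that of Rogers and Pitman \cite{rogerspitman}, and a proof through finite-dimensional densities was given by Imhof \cite{imhof92}.

\begin{theorem}
\label{2M-X}
Under $\P_0$, the process $R=2S-B$ is a three-dimensional Bessel process started at $0$.
\end{theorem}

\begin{proof}
Put $p_t(x):=(2\pi t)^{-1/2}\e^{-x^2/2t}$ and $k_t(r,v):=p_t(v-r)-p_t(v+r)$. The Bessel process has one-dimensional densities $q_t(r)=-2r\,p_t'(r)$ and transition densities $(v/r)\,k_t(r,v)$.

By the reflection principle, $(S_t,B_t)$ has the density $-2p_t'(2s-x)$ for $s>x^+$. Equivalently, $(S_t,R_t)$ has the density $-2p_t'(r)$ on $0<s<r$.

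The pair $(S,R)$ is a Markov process, being an invertible linear image of $(S,B)$. Start it at $(s,r)$ with $0<s<r$, so that $B$ starts at $2s-r$, and denote its position after time $t$ by $(u,v)$. By the reflection principle again, the law of $(u,v)$ has two parts:
\begin{itemize}
\item the maximum is unchanged, $u=s$, with density $p_t(v-r)-p_t(v+r-2s)$ in $v>s$;
\item the maximum has increased, with density $-2p_t'(v+r-2s)$ in $(u,v)$, $s<u<v$.
\end{itemize}
Integrate this law with respect to $ds$ over $(0,r)$. The resulting measure has, on $0<u<v$, the density
$$
\one_{\{u<r\}}\big(p_t(v-r)-p_t(v+r-2u)\big)+\Big[p_t(v+r-2s)\Big]_{s=0}^{s=u\wedge r}=k_t(r,v),
$$
which does not depend on $u$. By induction, for $0<t_1<\dots<t_n$ the vector $(R_{t_1},\dots,R_{t_n},S_{t_n})$ has the density
$$
-2p_{t_1}'(r_1)\prod_{i=2}^nk_{t_i-t_{i-1}}(r_{i-1},r_i)\;\one_{\{0<s<r_n\}},\qquad r_1,\dots,r_n>0 .
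$$
Integrating out $s$ gives the factor $r_n=r_1\prod_{i=2}^n(r_i/r_{i-1})$. Hence the continuous process $R$ has the finite-dimensional densities of the Bessel process.
\end{proof}

\begin{remark}
With $r=2t-x$, formula \eqref{TR} reads
$$
\psi_1(t,x)=-2p_t'(r)\,\lp1-\frac tr\rp^+ .
$$
For $x<t$, the first factor is the density of $(S_t,B_t)$ at $(t,x)$. In \cite[Section 4]{rsv} a rearrangement of paths is proposed, without proof, to explain the term that has to be subtracted from this density. Here the subtracted proportion $t/r$ is, by Lemma \ref{line}, the probability that $R$ has crossed the diagonal before time $t$, given that $R_t=r$.
\end{remark}

\end{document}
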